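\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\newtheorem{abccor}[abcthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Dodd}{\D_{\operatorname{odd}}}
\newcommand{\Deven}{\D_{\operatorname{even}}}
\newcommand{\Dbb}{\D_{\bullet\bullet}}
\newcommand{\Dsq}{\D^{\square}_{\bullet\bullet}}
\newcommand{\Dr}{\D_{\bullet,2r}}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tH}{\mathbf{H}}
\newcommand{\tI}{\mathbf{I}}
\newcommand{\Iodd}{\tI_2(\mathrm{odd})}
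\newcommand{\Ieven}{\tI_2(\mathrm{even})}

\begin{document}

\title[Low-dimensional homology of Coxeter groups]{A short computation of the low-dimensional homology of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boyd's formulas for the second and third integral homology of a finitely generated Coxeter group, using a cocycle which counts steps around the polygons of the Davis complex. The formula for the third homology needs one additional extension. We prove the corrected formula for every such group, and determine exactly when the original one holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with labels $m(s,t)$ and Coxeter diagram $\D_W$, and write $\Z_n$ for $\Z/n\Z$. Boyd \cite{Boyd} expressed $H_2(W;\Z)$ and $H_3(W;\Z)$ in terms of graphs built from $\D_W$.

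This paper gives a short proof of these formulas, with one correction. As stated in \cite{Boyd}, the formula for $H_3$ is false for some Coxeter groups, because a group listed there as a direct summand can take part in a non-trivial extension. Theorem~\ref{thm:B} below is the corrected formula, and Corollary~\ref{cor:C} recovers the original in every case in which it is true.

The second homology was first computed by Howlett \cite{Howlett}. Akita and Liu \cite{AkitaLiu} gave an explicit basis for it, and for finite $W$ Serre \cite{Serre} related its rank to classes of involutions. For the third homology the only published proof we know is Boyd's. She reports that an unpublished thesis of Harris, which we have not seen, reaches a different answer in many cases. Her erratum \cite{Erratum} corrects three entries in the table of finite groups and announces clarifications of a definition and of her Theorem~B. We have seen only the opening of the erratum, so all our comparisons are with the arXiv text of \cite{Boyd}.

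The \emph{type} of a subset of $S$ is the subdiagram it spans. We allow $\tI_2(m)$ for all $m\geq2$, so that $\tI_2(2)=\tA_1\times\tA_1$. The label $\infty$ is neither odd nor even. All diagrams below are regarded as cell complexes.

\subsection{Second homology}

\begin{defn}\label{def:h2}
The first formula involves three graphs.
\begin{itemize}
\item $\Dodd$ has vertex set $S$, and an edge for each pair $s\neq t$ with $m(s,t)$ odd.
\item $\Deven$ has vertex set $S$, and edge set $E(\Deven)$ consisting of the pairs with $m(s,t)$ even and at least $4$.
\item $\Dbb$ has a vertex for each pair $\{s,u\}$ with $m(s,u)=2$. Distinct vertices $\{s,u\}$ and $\{t,u\}$ are joined when $m(s,t)$ is odd. Thus the edges are the subsets of type $\Iodd\times\tA_1$.
\end{itemize}
\end{defn}

\begin{abcthm}[Howlett, Boyd]\label{thm:A}
For every Coxeter system of finite rank,
\[
H_2(W;\Z)\cong H_0(\Dbb;\Z_2)\oplus\Z_2[E(\Deven)]\oplus H_1(\Dodd;\Z_2).
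\]
The isomorphism is natural for full inclusions, that is, for injections of generating sets which preserve all labels.
\end{abcthm}

\subsection{Third homology}

\begin{defn}\label{def:h3}
The second formula involves four more diagrams.
\begin{itemize}
\item For $n=2,3$, the graph $\D_{\tA_n}$ has a vertex for each subset of type $\tA_n$. Each subset of type $\tA_{n+1}$ gives an edge joining its two subsets of type $\tA_n$.
\item $\Dr$ has a vertex for each subset of type $\tA_1\times\Ieven$. Each subset of type $\Iodd\times\Ieven$ gives an edge, whose ends are obtained by deleting a generator of the first factor.
\item $\Dsq$ is $\Dbb$ together with a $2$-cell for each subset $\{s,t\}\sqcup\{u,v\}$ of type $\Iodd\times\Iodd$, attached along the square $\{s,u\},\{t,u\},\{t,v\},\{s,v\}$.
\end{itemize}
\end{defn}

\begin{rem}
The wording of \cite[Definition 1.3]{Boyd} admits other readings for the edges of $\D_{\tA_3}$ and the squares of $\Dsq$. Ours are the ones used in the calculation in \cite[Section 5.5]{Boyd}.
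\end{rem}

The edge of $\Dbb$ from $\{s,u\}$ to $\{t,u\}$ comes with the bijection $s\mapsto t$, $u\mapsto u$. Call an edge loop \emph{swapping} if the composite of its bijections exchanges the two members of the initial pair. The boundary of a $2$-cell of $\Dsq$ is not swapping.

\begin{defn}\label{def:ext}
We define linear maps
\[
X_W\colon H_0(\D_{\tA_3};\Z_2)\to H_0(\Dbb;\Z_2),\qquad
\Omega_W\colon H_1(\Dsq;\Z_2)\to H_0(\Dbb;\Z_2).
\]
The first is Boyd's extension matrix: it sends a subset of type $\tA_3$ to the component of its pair of ends. The second sends a swapping loop to its component, and any other loop to zero. For a linear map $f\colon P\to H_0(\Dbb;\Z_2)$ of $\Z_2$-vector spaces, put
\[
Y(f)=\{(x,y)\in P\oplus H_0(\Dbb;\Z_4)\mid f(x)=y \bmod 2\}.
\]
This is the extension of $P$ by $H_0(\Dbb;\Z_2)$ with extension matrix $f$. It is a sum of copies of $\Z_2$ and $\Z_4$, and the number of copies of $\Z_4$ is the rank of $f$.
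\end{defn}

\begin{abcthm}\label{thm:B}
For every Coxeter system of finite rank,
\begin{align*}
H_3(W;\Z)\cong{}& H_0(\Dodd;\Z_2)\oplus H_0(\D_{\tA_2};\Z_3)\oplus\Big(\bigoplus_{3<m(s,t)<\infty}\Z_{m(s,t)}\Big)\\
&\oplus H_0(\Dr;\Z_2)\oplus\Big(\bigoplus_{\tB_3,\,\tH_3}\Z_2\Big)\oplus Y(X_W,\Omega_W).
\end{align*}
The two sums run over unordered pairs and over subsets of type $\tB_3$ or $\tH_3$. The map $(X_W,\Omega_W)$ has domain $H_0(\D_{\tA_3};\Z_2)\oplus H_1(\Dsq;\Z_2)$.
\end{abcthm}

In \cite[Theorem B]{Boyd} the last term is $Y(X_W)\oplus H_1(\Dsq;\Z_2)$, which amounts to replacing $\Omega_W$ by zero.

\begin{abccor}\label{cor:C}
The formula of \cite[Theorem B]{Boyd} holds for $(W,S)$ if and only if every component of $\Dbb$ which carries a swapping loop contains the pair of ends of a subset of type $\tA_3$. This is so for all finite, affine, simply laced and even Coxeter systems. It fails when $\D_W$ is a pentagon with every edge labelled $5$.
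\end{abccor}

\subsection{Outline of proof}

We follow Boyd in using the isotropy spectral sequence of the Davis complex. The calculation of its bottom row, which gives Theorem~\ref{thm:A}, is hers, as is the use of retractions in Lemma~\ref{lem:F1}. Both are short, and we include the proofs.

The simplification concerns the rest of $H_3$. An element of $W$ has a nearest vertex on each $2$-cell, and these cells are $2m$-gons. Counting the steps between two such vertices gives homomorphisms $\theta_c\colon H_3(W;\Z)\to\Z_{2m}$. They detect the classes coming from dihedral subgroups, so no differential into these classes has to be computed. Their parity then solves the extension problem. Both facts come from pairing the opposite faces of a $3$-cell.

This replaces the resolution of De Concini and Salvetti \cite{DCS}, the chain maps between resolutions, the pairing of spectral sequences and the computer calculations used in \cite{Boyd}. The only third homology group that we take as known is that of $\Z_2$.

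Nearest vertices are the projections, or gates, of the theory of buildings, where their compatibility with parallel cells is standard; see \cite{AB,DS}. Cocycles on $W$ of a related kind, built from walls, appear in work of Yun \cite{Yun}.

\subsection{Organisation of paper}

Section~\ref{sec:cox} contains the geometry we need, and Section~\ref{sec:ss} sets up the spectral sequence. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:h2} and~\ref{sec:h3}. Appendix~\ref{app} proves Corollary~\ref{cor:C} and checks the pentagon by a second method.

\section{Coxeter groups}\label{sec:cox}

We use standard facts from \cite{Davis} and \cite{Humphreys}, including the classification and orders of the finite Coxeter groups of rank at most four. For $T\subseteq S$ let $W_T$ be the subgroup generated by $T$, and let $\Sph_p$ be the set of $p$-element subsets $T$ with $W_T$ finite.

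\subsection{The Davis complex}

The Davis complex $\Sigma$ is a contractible cell complex on which $W$ acts \cite[Section 7.3 and Theorem 8.2.13]{Davis}. Its $p$-cells are the cosets $wW_T$ with $T\in\Sph_p$, and the face relation is inclusion. We call $wW_T$ a \emph{$T$-cell}. The $1$-skeleton is the Cayley graph, with the edge $\{w,ws\}$ labelled $s$, and we write $d$ for its metric. An $\{s,t\}$-cell is a $2m(s,t)$-gon whose edges are labelled alternately $s$ and $t$.

The cell $W_T$ is the convex hull of an orbit of the reflection group $W_T$ in $\mathbb R^{|T|}$, namely the orbit of the point of the fundamental chamber at distance one from each of its walls. Its faces are dual to the cones cut out by the mirrors. The distance $d$ between two of its vertices is the number of mirrors separating them.

The longest element $w_T$ takes the fundamental chamber to its negative. So $-1$ preserves the cell and takes the vertex $w$ to $ww_T$. It therefore takes edges labelled $s$ to edges labelled $s^*=w_Tsw_T\in T$. For $T=\{s,t,u\}\in\Sph_3$ the involution $*$ is the identity, with two exceptions:
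\begin{enumerate}
\item[(a)] $T$ has type $\tA_3$ with ends $s,u$, and $*$ exchanges $s$ and $u$;
\item[(b)] $T$ has type $\Iodd\times\tA_1$ with $m(s,t)$ odd, and $*$ exchanges $s$ and $t$.
\end{enumerate}
Indeed $w_T=-1$ in the remaining types $\tB_3$, $\tH_3$ and $\Ieven\times\tA_1$.

\begin{defn}\label{def:class}
A \emph{class of pairs} is an equivalence class $c\subseteq\Sph_2$ for the relation generated by $U\sim w_TUw_T$, where $U\subset T\in\Sph_3$. The pairs in $c$ generate conjugate subgroups, and we write $m_c$ for their common label.
\end{defn}

By (a) and (b), the classes with $m_c=2$ are the components of $\Dbb$, those with $m_c=3$ are the components of $\D_{\tA_2}$, and every other class is a single pair.

\subsection{Gates}

Each coset $wW_T$ has a unique shortest element $x$, and $\ell(xv)=\ell(x)+\ell(v)$ for $v\in W_T$ \cite[Sections 1.10 and 5.12]{Humphreys}. Hence for $g\in W$ each cell $\sigma$ has a unique vertex $p_\sigma(g)$ nearest to $g$, its \emph{gate}, and
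\[
d(g,v)=d(g,p_\sigma(g))+d(p_\sigma(g),v)\qquad\text{for all vertices $v$ of $\sigma$.}
\]
It follows that $p_{w\sigma}(wg)=wp_\sigma(g)$, and that $p_\sigma=p_\sigma\circ p_\tau$ when $\sigma$ is a face of $\tau$.

\begin{lem}\label{lem:opp}
Let $\tau$ be an oriented $T$-cell with $|T|=3$. Let $\sigma$ and $\sigma'$ be opposite $2$-faces of $\tau$, with the boundary orientations, and let $2m$ be their number of sides.
\begin{enumerate}
\item There is an orientation-reversing isomorphism of polygons $\phi\colon\sigma\to\sigma'$ such that $\phi(p_\sigma(g))=p_{\sigma'}(g)$ for all $g\in W$.
\item If $m$ is even, then $\phi$ takes edges labelled $s$ to edges labelled $s^*$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\tau=W_T$ and, on replacing $g$ by $p_\tau(g)$, that $g$ is a vertex of $\tau$. The axis through the centres of $\sigma$ and $\sigma'$ lies in $m$ mirrors. These cut $\mathbb R^3$ into $2m$ wedges, each containing one vertex of $\sigma$ and one of $\sigma'$. Let $\phi$ match these vertices. It preserves the sense of rotation about the axis. The outward normals of the two faces are opposite, so $\phi$ reverses the boundary orientations.

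Suppose that a vertex $v$ of $\sigma$ is not in the wedge of $g$. Then a mirror bounding the wedge of $v$ separates $v$ from $g$, and the edge of $\sigma$ at $v$ which crosses this mirror leads closer to $g$. So $p_\sigma(g)$ lies in the wedge of $g$. The same holds for $p_{\sigma'}(g)$, which proves (1).

The map $-1$ moves each wedge $m$ places round. Thus $\phi$ is the rotation of $\sigma$ through $m$ steps, followed by $-1$. For $m$ even the rotation preserves labels, which proves (2).
\end{proof}

\section{The isotropy spectral sequence}\label{sec:ss}

Let $K_{p,q}=C_p(\Sigma)\otimes_W\Z[W^{q+1}]$. This group is generated by symbols $[\sigma;g_0,\dots,g_q]$, where $\sigma$ is an oriented $p$-cell and $g_i\in W$. The relations say that a symbol is unchanged by the diagonal action of $W$, and changes sign with the orientation of $\sigma$. Let $\partial$ be the cellular boundary, and let $\delta$ be the alternating sum of the maps omitting one $g_i$.

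Since $\Sigma$ is contractible, the total complex, with differential $\partial+(-1)^p\delta$, computes $H_*(W;\Z)$. Filtering by $p$ gives the isotropy spectral sequence \cite[VII.7]{Brown}
\[
E^1_{p,q}=\bigoplus_{T\in\Sph_p}H_q(W_T;\Z^-)\ \Longrightarrow\ H_{p+q}(W;\Z).
\]
Here $\Z^-$ is the orientation module of the cell $W_T$, on which each generator acts by $-1$. For $p\geq1$ we have $E^1_{p,0}=\Z_2[\Sph_p]$, and $[\sigma;g]$ represents $T$ when $\sigma$ is a $T$-cell. The homology of the groups of order one and two gives
\begin{equation}\label{eq:zero}
E^1_{0,q}=0\quad(q>0),\qquad E^1_{1,1}=0.
\end{equation}

\begin{lem}\label{lem:dihedral}
For $U=\{s,t\}\in\Sph_2$, the summand $H_1(W_U;\Z^-)$ of $E^1_{2,1}$ is generated by $\rho_U=[W_U;1,st]$ and has order at most $m(s,t)$.
\end{lem}

\begin{proof}
The subgroup $\langle st\rangle$ has index two and acts trivially on $\Z^-$. The five-term exact sequence \cite[VII.6]{Brown} therefore gives an exact sequence
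\[
H_1(\langle st\rangle;\Z)\to H_1(W_U;\Z^-)\to H_1(\Z_2;\Z^-)=0.\qedhere
\]
\end{proof}

Write a $3$-cycle as $z=z_0+z_1+z_2+z_3$ with $z_p\in K_{p,3-p}$. Let $F_p\subseteq H_3(W;\Z)$ consist of the classes of cycles with $z_i=0$ for $i>p$. By \eqref{eq:zero}, $F_0=0$.

\begin{lem}\label{lem:filt}
The following hold.
\begin{enumerate}
\item The edge map $H_2(W;\Z)\to E^2_{2,0}$ is an isomorphism.
\item The edge map $\pi\colon H_3(W;\Z)\to E^2_{3,0}$, $[z]\mapsto[z_3]$, is onto with kernel $F_2$.
\item For $p=1,2$, the group $F_p/F_{p-1}$ is a quotient of $E^1_{p,3-p}$. The summand indexed by $T$ has the same image there as $H_3(W_T;\Z)$. This image depends only on the conjugacy class of $W_T$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:zero}, every differential leaving $E_{1,2}$ or $E_{2,1}$ has zero target, as does every $d^r$ with $r\geq2$ leaving $E_{2,0}$ or $E_{3,0}$. With \eqref{eq:zero} this gives (1), (2) and the first claim of (3).

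Now apply that claim to the group $W_T$, where $T\in\Sph_p$. Its Davis complex has dimension $p$, so its group $F_p$ is all of $H_3(W_T;\Z)$, and its term $E^1_{p,3-p}$ is the summand indexed by $T$. The second claim follows by naturality for $W_T\subseteq W$. The last holds because inner automorphisms act trivially on $H_3(W;\Z)$.
\end{proof}

\section{Calculation of \texorpdfstring{$H_2(W;\Z)$}{H2(W;Z)}}\label{sec:h2}

\subsection{The bottom row}

We compute the two terms of the bottom row that we need together.

\begin{prop}\label{prop:row}
There are isomorphisms, natural for full inclusions,
\begin{align*}
E^2_{2,0}&\cong H_0(\Dbb;\Z_2)\oplus\Z_2[E(\Deven)]\oplus H_1(\Dodd;\Z_2),\\
E^2_{3,0}&\cong H_0(\Dr;\Z_2)\oplus\Big(\bigoplus_{\tB_3,\,\tH_3}\Z_2\Big)\oplus H_0(\D_{\tA_3};\Z_2)\oplus H_1(\Dsq;\Z_2).
\end{align*}
\end{prop}

\begin{proof}
Counting the facets of a $T$-cell gives, for $|T|\geq2$,
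\[
d^1(T)=\sum_{s\in T}\,[W_T:W_{T\setminus\{s\}}]\cdot(T\setminus\{s\}).
\]
Each index can be computed in the irreducible factor containing $s$. In rank at most four the values are as follows.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\tA_1&2&\tA_4&5,10,10,5\\
\tI_2(m)&m,m&\tB_4&16,32,24,8\\
\tA_3&4,6,4&\mathbf D_4&8,8,8,24\\
\tB_3&8,12,6&\mathbf F_4&24,96,96,24\\
\tH_3&20,30,12&\tH_4&600,1200,720,120
\end{array}
\]
So the index is odd exactly when $s$ is an end of a factor of type $\Iodd$ or $\tA_4$. The complex $\Z_2[\Sph_1]\leftarrow\dots\leftarrow\Z_2[\Sph_4]$ therefore splits by type into the rows of the next table, together with further subsets of size four on which $d^1$ vanishes.
\[
\begin{array}{c|c|c|c||c}
p=1&p=2&p=3&p=4&\\ \hline
\tA_1&\Iodd&&&\Dodd\\
&\tA_1\times\tA_1&\Iodd\times\tA_1&\Iodd\times\Iodd&\Dsq\\
&&\tA_1\times\Ieven&\Iodd\times\Ieven&\Dr\\
&&\tA_3&\tA_4&\D_{\tA_3}\\
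&\tI_2(2r),\ r\geq2&&&\\
&&\tB_3,\ \tH_3&&
\end{array}
\]
By Definitions~\ref{def:h2} and~\ref{def:h3}, each of the first four rows is the shifted mod $2$ cellular chain complex of the diagram on its right. The last two rows have zero differential. This gives both formulas. A full inclusion $\iota$ acts on the bottom row by $T\mapsto\iota(T)$, which gives naturality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Combine Lemma~\ref{lem:filt}(1) with Proposition~\ref{prop:row}. Both isomorphisms are natural for full inclusions.\qed

\section{Calculation of \texorpdfstring{$H_3(W;\Z)$}{H3(W;Z)}}\label{sec:h3}

The quotient $H_3(W;\Z)/F_2\cong E^2_{3,0}$ is now known. It remains to find $F_2$ and the extension.

\subsection{The step cocycle}

\begin{defn}
For a class of pairs $c$, define $\theta_c\colon K_{2,1}\to\Z_{2m_c}$ as follows. If $\sigma$ is an oriented $U$-cell with $U\in c$, then
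\[
\theta_c[\sigma;g_0,g_1]=\text{the number of positive steps round $\sigma$ from $p_\sigma(g_0)$ to $p_\sigma(g_1)$.}
\]
On the remaining generators $\theta_c$ is zero.
\end{defn}

This is well defined: the count is $W$-invariant, and reversing the orientation negates it modulo $2m_c$.

\begin{lem}\label{lem:cocycle}
The rule $[z]\mapsto\theta_c(z_2)$ defines a homomorphism $\theta_c\colon H_3(W;\Z)\to\Z_{2m_c}$ which vanishes on $F_1$.
\end{lem}

\begin{proof}
We need $\theta_c$ to vanish on $\delta K_{2,2}$ and on $\partial K_{3,1}$. The first holds because numbers of steps add. For the second, group the terms of $\partial[\tau;g_0,g_1]$ into pairs of opposite faces. The face opposite a $U$-cell is a $U^*$-cell, and $U^*$ lies in the class of $U$. By Lemma~\ref{lem:opp}(1) the two contributions cancel. Finally, a class in $F_1$ has a representative with $z_2=0$.
\end{proof}

\subsection{The subgroup \texorpdfstring{$F_2$}{F2}}

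Let $R\subseteq S$ contain one vertex from each component of $\Dodd$. For $r\in R$ there is a retraction $W\to\langle r\rangle$ which sends the generators in the component of $r$ to $r$, and the others to $1$. Since $H_3(\Z_2;\Z)=\Z_2$, these retractions induce
\[
\alpha\colon H_3(W;\Z)\to\bigoplus_{r\in R}H_3(\langle r\rangle;\Z)\cong H_0(\Dodd;\Z_2).
\]

\begin{lem}\label{lem:F1}
The restriction of $\alpha$ to $F_1$ is an isomorphism.
\end{lem}

\begin{proof}
Generators joined in $\Dodd$ are conjugate. By Lemma~\ref{lem:filt}(3), the map $\bigoplus_{r\in R}H_3(\langle r\rangle;\Z)\to F_1$ is therefore onto. Its composite with $\alpha$ is the identity.
\end{proof}

\begin{prop}\label{prop:F2}
The maps $\alpha$ and $\theta_c$ give an isomorphism
\[
F_2\cong H_0(\Dodd;\Z_2)\oplus\bigoplus_c 2\Z_{2m_c}.
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:dihedral} and~\ref{lem:filt}(3), the group $F_2/F_1$ is generated by one element $\rho_U$ for each class $c$, and its order is at most $\prod_c m_c$. The vertices $1$ and $st$ of the polygon $W_U$ are two steps apart, so $\theta_c(\rho_U)$ is $\pm2$ if $U\in c$, and is $0$ otherwise. Hence the $\theta_c$ map $F_2/F_1$ onto $\bigoplus_c2\Z_{2m_c}$. This group has order $\prod_cm_c$, so the map is an isomorphism. Now apply Lemma~\ref{lem:F1}.
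\end{proof}

\subsection{Extension problems}

Let $\chi\colon E^2_{3,0}\to H_0(\Dbb;\Z_2)$ be given by $(0,0,X_W,\Omega_W)$ on the four summands in Proposition~\ref{prop:row}. For a class with $m_c=2$, let $\chi_c$ be its coordinate at the component $c$. For $m_c\geq4$ even, put $\chi_c=0$.

\begin{prop}\label{prop:parity}
If $m_c$ is even, then $\theta_c\equiv\chi_c\circ\pi\pmod 2$ on $H_3(W;\Z)$.
\end{prop}

\begin{proof}
Choose a total order on $S$, and define $h\colon K_{2,0}\to\Z$ as follows. Let $\sigma$ be an oriented $U$-cell with $U=\{s<t\}\in c$. Put $h[\sigma;g]=1$ if the edge leaving $p_\sigma(g)$ in the positive direction is labelled $s$, and $h[\sigma;g]=-1$ if it is labelled $t$. On the remaining generators $h$ is zero. This rule is $W$-invariant and changes sign with the orientation, so it is well defined.

Each step round $\sigma$ changes the value by $\pm2$. Hence $h\delta\equiv2\theta_c\pmod4$ on $K_{2,1}$. A $3$-cycle $z$ satisfies $\delta z_2=-\partial z_3$, and so
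\begin{equation}\label{eq:parity}
2\theta_c(z_2)\equiv-h(\partial z_3)\pmod4.
\end{equation}

Let $\tau$ be a $T$-cell with $|T|=3$, and consider opposite faces $\sigma,\sigma'$, where $\sigma$ is a $U$-cell with $U\in c$. By Lemma~\ref{lem:opp}, $h[\sigma';g]=-h[\sigma;g]$ if $*\colon U\to U^*$ preserves the order, and $h[\sigma';g]=h[\sigma;g]$ if it reverses it. Thus
\[
h\partial[\tau;g]\equiv2n_c(T)\pmod4,
\]
where $n_c(T)$ is the number of unordered pairs $\{\sigma,\sigma'\}$ of the second kind. Extend $n_c$ modulo $2$ linearly to $\Z_2[\Sph_3]$. Then \eqref{eq:parity} says that $\theta_c(z_2)\bmod 2$ is the value of $n_c$ on the image of $z_3$, which represents $\pi[z]$.

It remains to identify $n_c$ with $\chi_c$ on cycles. If $*$ is the identity then $n_c(T)=0$. In cases (a) and (b) the only even label is $2$, so $n_c=0$ when $m_c\geq4$. Suppose that $m_c=2$.
\begin{enumerate}
\item[(a)] The six $\{s,u\}$-faces form three opposite pairs, and $*$ reverses the order on $\{s,u\}$. So $n_c(T)$ is odd exactly when $\{s,u\}\in c$. This is the map $X_W$.
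\item[(b)] Here $T$ is an edge of $\Dbb$, and $*\colon\{s,u\}\to\{t,u\}$ is its bijection. There are $m(s,t)$ opposite pairs of squares, an odd number. So $n_c(T)$ is odd exactly when this edge lies in $c$ and reverses the order. A loop is swapping exactly when an odd number of its edges reverse the order. This is the map $\Omega_W$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

For each class with $m_c\geq3$ we define a map $H_3(W;\Z)\to\Z_{m_c}$. If $m_c$ is odd, reduce $\theta_c$ modulo $m_c$. If $m_c$ is even, then $\theta_c$ takes even values by Proposition~\ref{prop:parity}, and we halve it. In both cases the operation identifies $2\Z_{2m_c}$ with $\Z_{m_c}$.

The $\theta_c$ with $m_c=2$ together take values in $H_0(\Dbb;\Z_4)$. By Proposition~\ref{prop:parity} they combine with $\pi$ to give a map to $Y(\chi)$. Including $\alpha$, we obtain a homomorphism
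\[
H_3(W;\Z)\longrightarrow H_0(\Dodd;\Z_2)\oplus\Big(\bigoplus_{m_c\geq3}\Z_{m_c}\Big)\oplus Y(\chi).
\]
It commutes with the surjections of the two sides onto $E^2_{3,0}$, and on their kernels it is the isomorphism of Proposition~\ref{prop:F2}. Hence it is an isomorphism.

By the description of the classes after Definition~\ref{def:class}, the middle term is $H_0(\D_{\tA_2};\Z_3)\oplus\bigoplus_{3<m(s,t)<\infty}\Z_{m(s,t)}$. Since $\chi$ vanishes on the first two summands of $E^2_{3,0}$, the last term is the direct sum of those two summands and $Y(X_W,\Omega_W)$.\qed

\appendix

\section{Comparison with the original formula}\label{app}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Finite abelian groups can be cancelled from direct sums. So the original formula holds exactly when $Y(X_W,\Omega_W)\cong Y(X_W,0)$. These groups have the same order, and they are isomorphic exactly when the two maps have the same rank, that is, when $\operatorname{im}\Omega_W\subseteq\operatorname{im}X_W$. Each image is spanned by a set of components of $\Dbb$, and the inclusion is the stated condition.

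All generators occurring in a swapping loop at $\{s,t\}$ lie in one component of $\Dodd$. Consider the full subdiagram of $\D_W$ spanned by this component. It cannot be a path, since then every edge of the loop would preserve the order along the path. Suppose that it is simply laced, and take a shortest path $s=s_0,\dots,s_k=t$ in it. Then the pairs $\{s_i,t\}$ with $0\leq i\leq k-2$ join $\{s,t\}$ to the ends of $\{s_{k-2},s_{k-1},t\}$, which has type $\tA_3$. In a finite, affine, simply laced or even system, every component of $\Dodd$ spans a path or a simply laced diagram. So the condition holds for these systems.

Finally let $\D_W$ be a pentagon with vertices $1,\dots,5$ in cyclic order and all edges labelled $5$. There are no subsets of type $\tA_2$, $\tA_3$, $\tB_3$, $\tH_3$ or $\tA_1\times\Ieven$. The complex $\Dsq$ is the single loop
\[
(1,3)\to(1,4)\to(2,4)\to(2,5)\to(3,5)\to(3,1),
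\]
which is swapping. Theorem~\ref{thm:B} gives $H_3(W;\Z)\cong\Z_2\oplus\Z_4\oplus\Z_5^5$, while the original formula gives $\Z_2^3\oplus\Z_5^5$.
\end{proof}

The discrepancy comes from a lemma in \cite[Section 5.7]{Boyd}, according to which classes in $H_1(\Dsq;\Z_2)$ are represented by loops along which one generator stays fixed. Such loops are never swapping, and the loop above is not a sum of them.

\begin{rem}
The element of order four can be seen without Theorem~\ref{thm:B}. The bijection attached to an edge of $\Dbb$ is conjugation by a longest element. A swapping loop at $\{s,t\}$ therefore gives an element of $W$ which exchanges $s$ and $t$ by conjugation, and hence a homomorphism $\langle s,t\rangle\rtimes\Z\to W$.

The classifying space of the source is the mapping torus of the flip on $\mathbb{RP}^\infty\times\mathbb{RP}^\infty$. Write $e_{ij}$ for the product cells and $e'_{ij}=[0,1]\times e_{ij}$. The flip sends $e_{ij}$ to $(-1)^{ij}e_{ji}$, so
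\[
\partial e_{21}=2e_{11},\qquad\partial e'_{11}=-2e_{11},\qquad\partial e'_{21}=e_{12}-e_{21}-2e'_{11}.
\]
Thus $x=e'_{11}+e_{21}$ is a cycle, and $2x$ is homologous to $e_{12}+e_{21}$. The latter represents $[s]+[t]+[st]$, where $[v]$ is the image of the generator of $H_3(\langle v\rangle;\Z)$.

Since $W$ is rationally acyclic, $H^4(W;\Z)\cong\operatorname{Hom}(H_3(W;\Z),\mathbb Q/\Z)$. Consider the second Chern class of the complexified reflection representation. The $(-1)$-eigenspaces of $s$, $t$ and $st$ have dimensions $1$, $1$ and $2$, so this class vanishes on $[s]$ and $[t]$ but not on $[st]$. Hence the image of $x$ in $H_3(W;\Z)$ has order four.
\end{rem}

\begin{thebibliography}{Hum90}

\bibitem[AB08]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AL18]{AkitaLiu} T. Akita and Y. Liu, Second mod $2$ homology of Artin groups, \emph{Algebr. Geom. Topol.} 18 (2018), 547--568.

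\bibitem[Boy20]{Boyd} R. Boyd, The low-dimensional homology of finite-rank Coxeter groups, \emph{Algebr. Geom. Topol.} 20 (2020), 2609--2655; arXiv:1811.00400.

\bibitem[BoyE]{Erratum} R. Boyd, Erratum to: The low-dimensional homology of finite-rank Coxeter groups, \url{https://www.maths.gla.ac.uk/~rboyd/Erratum.pdf}.

\bibitem[Bro82]{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Dav08]{Davis} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem[DCS00]{DCS} C. De Concini and M. Salvetti, Cohomology of Coxeter groups and Artin groups, \emph{Math. Res. Lett.} 7 (2000), 213--232.

\bibitem[DS87]{DS} A. W. M. Dress and R. Scharlau, Gated sets in metric spaces, \emph{Aequationes Math.} 34 (1987), 112--120.

\bibitem[How88]{Howlett} R. B. Howlett, On the Schur multipliers of Coxeter groups, \emph{J. London Math. Soc.} (2) 38 (1988), 263--276.

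\bibitem[Hum90]{Humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[Ser20]{Serre} J.-P. Serre, Groupes de Coxeter finis: involutions et cubes, arXiv:2012.03689.

\bibitem[Yun19]{Yun} Z. Yun, Higher signs for Coxeter groups, arXiv:1908.03672.

\end{thebibliography}

\end{document}
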